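\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\allowdisplaybreaks

\begin{document}

\title[Echoes and the breakdown of asymptotic expansions]
{Acoustic echoes and the breakdown of long-time asymptotic expansions for the compressible Navier--Stokes equations}
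\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known hierarchy of diffusion waves for the one-dimensional isentropic Navier--Stokes equations accumulates at the order $t^{-1}$. We prove that no finite-parameter expansion can pass this order. Two small localized solutions with the same nonzero masses satisfy
\[
 \tilde u_i-u_i=\bigl[s_i+(\log t)^{-\beta}\Omega_i(\log\log t)\bigr]\partial_x\theta_i
 +O\bigl(t^{-1}(\log t)^{-\beta-1}\bigr).
\]
Here $\theta_i$ is the Burgers wave, $\beta$ is an explicit function of the masses, and the functions $\Omega_i$ are periodic and carry infinitely many independent invariants of the data. Hence no profile that depends on finitely many continuous parameters is accurate to $O(t^{-1-\delta})$, even for smooth compactly supported data, and generic solutions have no further expansion in powers and logarithms to that accuracy. For a class of hyperbolic--parabolic systems we expand the difference of two solutions to all orders in $1/\log t$, and we characterize the systems for which the breakdown occurs. For the heat-conducting polytropic gas it occurs exactly when $\gamma\ne5/3$. The proof reduces the dynamics to an integral equation that links time $t$ to time $\sqrt t$.
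\end{abstract}

\maketitle

\section{Introduction}

We consider small localized solutions of the isentropic Navier--Stokes equations in Lagrangian coordinates,
\begin{equation}\label{eq:p}
 v_t-u_x=0,\qquad u_t+p(v)_x=\nu\Bigl(\frac{u_x}{v}\Bigr)_x,\qquad x\in\R,\ t>0,
\end{equation}
near $(v,u)=(1,0)$. The pressure is smooth, $p'(1)<0$, $p''(1)\neq0$, and $\nu>0$. More generally, we consider hyperbolic--parabolic systems
\begin{equation}\label{eq:sys}
 U_t+f(U)_x=(B(U)U_x)_x,\qquad U(x,t)\in\R^n.
\end{equation}
Each characteristic component $u_i$ conserves its mass $M_i$ and concentrates in a tube of width $\sqrt t$ around a line $x=\lambda_it$. There it is close to a diffusion wave $\theta_i$ of height $t^{-1/2}$. Our subject is how far this description can be refined.

For the heat equation it can be refined indefinitely, since finitely many moments of the data determine the solution up to any prescribed power of $t$ \cite{DZ}. The Cole--Hopf formula transfers this property to the Burgers equation. Gallay and Wayne \cite{GW} proved an analogue for the two-dimensional incompressible Navier--Stokes equations, where finite-dimensional invariant manifolds govern small solutions to any prescribed order.

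For systems of conservation laws, convergence to diffusion waves is due to Chern and Liu \cite{CL}, Kawashima \cite{Ka} and Zeng \cite{Ze}. Liu and Zeng \cite{LZ} obtained the pointwise theory, with an error $O(t^{-3/4})$. Van Baalen, Popovi\'c and Wayne \cite{BPW} discovered, in an $L^2$ setting, that the coupling of two families creates an infinite sequence of corrections, of heights $t^{-3/4},t^{-7/8},t^{-15/16},\dots$. Koike \cite{Ko} proved pointwise remainder estimates for \eqref{eq:p} after any finite number of them. Recently Li, Wang, Song and Xu \cite{LWSX} subtracted the sum of the whole sequence and bounded the remainder pointwise, in particular by $O(t^{-1}\log t)$. In the last two works the profile depends on the data only through the masses.

All these results stop at the order $t^{-1}$. The examples above suggest that one should now introduce a shift of each wave as a new parameter and continue. We show that this cannot work. Two solutions of \eqref{eq:p} with the same nonzero masses differ by a relative displacement of the $i$-th wave equal to
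\[
 s_i+(\log t)^{-\beta}\,\Omega_i(\log\log t),\qquad
 4^{-\beta}=\Bigl|\frac{m_1}{1-e^{-m_1}}-1\Bigr|\,\Bigl|\frac{m_2}{e^{m_2}-1}-1\Bigr|,\qquad m_i=\frac{M_i}{\nu},
\]
where $\Omega_i$ is periodic (Corollary~\ref{cor:gas}). Arbitrarily many Fourier coefficients of the periodic part can be varied independently by smooth compactly supported changes of the data (Theorem~\ref{thm:inv}). A solution therefore retains infinitely many parameters of its initial state at the single algebraic order $t^{-1}$, and no finite-parameter description reaches $O(t^{-1-\delta})$ (Theorem~\ref{thm:no}). Conversely, the masses, the shifts and the periodic part determine the solution up to $O(t^{-1}(\log t)^{-K})$ for every $K$ (Theorem~\ref{thm:exp}). For general systems and generic masses, the breakdown occurs if and only if the quadratic couplings between the families contain a cycle (Theorem~\ref{thm:cycle}).

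Heuristically, the cause is an echo. Take a disturbance of zero mass in the $i$-th family, at distance $y$ from $\theta_i$. It travels at the speed of $\theta_i$, and the spreading wave reaches it only at time $t\approx y^2$. Its absorption displaces the wave. At the same time a fixed multiple of its first moment, independent of $y$, is emitted into the other families. The emitted signal starts at a distance of order $y^2$ from the wave of its own family, so it is absorbed at a time of order $y^4$, and so on. Thus an event at time $t$ is repeated at time $t^2$, weakened by a constant factor. Only about $\log\log t$ repetitions precede time $t$, so the total attenuation is a power of $\log t$. Diffusion blurs each repetition by a bounded amount in the variable $\log t$. Since $\log t$ doubles at every step, these blurs are summable in the variable $\log\log t$, and the shape of the signal is never averaged out. The same process, acting on exponents by $\mu\mapsto(1+\mu)/2$, generates the hierarchy of \cite{BPW,Ko}. What matters here is that its fixed point $\mu=1$ also attracts all larger exponents.

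The proof makes this precise through an integral equation in $\tau=\log(1+t)$,
\begin{equation}\label{eq:intro}
 b(\tau)=\int_\R\sK(\sigma)\,b(\tau/2+\sigma)\,d\sigma+O(e^{-\delta\tau}),
\end{equation}
where $b_j$ measures the emission from the $j$-th wave and $\sK$ is explicit. To derive it we use the Cole--Hopf conjugation of the antiderivative in each family, which we take from \cite{LWSX}; see \cite{MK} for the scalar case. We also use the derivative correction between families of \cite{LZ,Ko} and weighted Fourier norms in the style of \cite{BKL}. Logarithmically periodic asymptotics are classical for equations with a proportional delay \cite{KM}. To our knowledge, the reduction to \eqref{eq:intro} and its consequences for \eqref{eq:p} and \eqref{eq:sys} are not in the literature.

Section~\ref{sec:main} states the results. Section~\ref{sec:decay} proves the decay estimates that we need. Sections~\ref{sec:exact} and \ref{sec:duhamel} represent the difference of two solutions in terms of $b$. Section~\ref{sec:echo} derives and solves \eqref{eq:intro}, and Section~\ref{sec:end} completes the proofs. Three convolution estimates are proved in Appendix~\ref{app}.

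\section{Main results}\label{sec:main}

Let $f$ and $B$ be smooth near $0$, with $f(0)=0$. Put $A=f'(0)$, $B_0=B(0)$ and $L(\xi)=-\ii\xi A-\xi^2B_0$. We assume the following throughout.
\begin{itemize}
\item[(H1)] $A$ has $n$ distinct real eigenvalues $\lambda_i$.
\item[(H2)] There is a projection $\Pi$ such that $B(U)=\Pi B(U)\Pi$ and $f(U)-AU\in\Ran\Pi$. The eigenvalues of $B_0$ on $\Ran\Pi$ have positive real part.
\item[(H3)] $|e^{tL(\xi)}|\le Ce^{-\kappa\xi^2t/(1+\xi^2)}$ for some $\kappa>0$ and all $\xi\in\R$, $t\ge0$.
\end{itemize}
The strictly parabolic case $\Pi=I$ is allowed. By Shizuta and Kawashima \cite{SK}, (H3) holds if no eigenvector of $A$ lies in $\ker B_0$ and there is a symmetric positive definite $A^0$ such that $A^0A$ is symmetric and $A^0B_0$ is symmetric and nonnegative.

Choose left and right eigenvectors of $A$ with $l_ir_j=\delta_{ij}$, and set
\[
 u_i=l_iU,\quad M_i=\int_\R u_i\,dx,\quad d_{ij}=l_iB_0r_j,\quad d_i=d_{ii},\quad
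 c_{ijk}=l_if''(0)(r_j,r_k),\quad c_{ij}=c_{ijj}.
\]
The eigenvalues of $L(\xi)$ are $-\ii\lambda_i\xi-d_i\xi^2+O(\xi^3)$, so $d_i>0$ by (H3). We always write
\[
 T=1+t,\qquad S=1+s,\qquad \tau=\log T,\qquad z_i=\frac{x-\lambda_iT}{\sqrt T},
\]
and
\[
 G_i(z)=\frac{e^{-z^2/(4d_i)}}{\sqrt{4\pi d_i}},\qquad
 \Gamma_i(x,t)=\frac1{\sqrt t}\,G_i\Bigl(\frac{x-\lambda_it}{\sqrt t}\Bigr).
\]
Define
\begin{equation}\label{eq:rho}
 m_i=\frac{c_{ii}M_i}{2d_i},\qquad \varphi_i^-=\frac{m_i}{1-e^{-m_i}},\qquad
 \varphi_i^+=\frac{m_i}{e^{m_i}-1},\qquad
 \rho_i^\pm=\frac{M_i}{2d_i}\,\frac{\varphi_i^\pm-1}{m_i}.
\end{equation}
At $m_i=0$ these are extended by continuity, so that $\varphi_i^\pm=1$ and $\rho_i^\pm=\mp M_i/(4d_i)$. The number $\rho_i^\pm$ is analytic in $M_i$ and vanishes only for $M_i=0$. Set
\begin{equation}\label{eq:theta}
 \varphi_i(z)=\varphi_i^--m_i\int_{-\infty}^zG_i,\qquad \vartheta_i=\frac{G_i}{\varphi_i},\qquad
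 \theta_i(x,t)=\frac{M_i}{\sqrt T}\,\vartheta_i(z_i).
\end{equation}
Then $\varphi_i(\pm\infty)=\varphi_i^\pm>0$ and $\int\vartheta_i=1$. By the Cole--Hopf formula, $\theta_i$ is the diffusion wave of mass $M_i$:
\[
 \theta_{i,t}+\lambda_i\theta_{i,x}+c_{ii}\theta_i\theta_{i,x}=d_i\theta_{i,xx}.
\]
Let $\sC$ and $\sE$ be the matrices with zero diagonal and
\begin{equation}\label{eq:E}
 \sC_{ij}=\varphi_i^{\pm}c_{ij},\qquad \sE_{ij}=\rho_i^\pm c_{ij},\qquad
 \pm=\sgn(\lambda_j-\lambda_i),\quad i\neq j.
\end{equation}
We call $\sE=\sE(M)$ the \emph{echo matrix}. It is \emph{nonresonant} if no quotient of two nonzero eigenvalues equals $2^k$ for an integer $k\ge1$.

The data are measured by
\[
 \|h\|_{X_m}=\sum_{k\le5}\|\langle x\rangle^m\partial_x^kh\|_{L^1},\qquad
 \mathcal B_M=\Bigl\{U_0:\ \|U_0\|_{X_2}<\epsilon_0,\ \int l_iU_0\,dx=M_i\text{ for all }i\Bigr\}.
\]
Here $\epsilon_0>0$ is small and depends only on the system, and $\mathcal B_M$ has the topology of $X_2$. For $U_0,\tilde U_0\in\mathcal B_M$ we denote by $U,\tilde U$ the global strong solutions given by Proposition~\ref{prop:decay}.

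\begin{theorem}\label{thm:exp}
Let $\sE$ be nonresonant and let $U_0,\tilde U_0\in\mathcal B_M$. There are $a\in\R^n$ and a smooth function $P:(0,\infty)\to\R^n$ with
\begin{equation}\label{eq:P}
 P(2\tau)=\sE P(\tau)
\end{equation}
such that, for every $K\geq1$ and uniformly in $x\in\R$ as $t\to\infty$,
\begin{equation}\label{eq:exp}
 T(\tilde u_i-u_i)=\bigl[a_i+(\sC P(\tau))_i\bigr]\vartheta_i'(z_i)
 +\sum_{k=1}^K\Psi_{ik}(z_i)P^{(k)}(\tau)+O(\tau^{-K}).
\end{equation}
The row vectors $\Psi_{ik}$ are smooth and bounded, and depend on the data only through $M$. Moreover, $\|\tilde U(t)-U(t)\|_\infty=O(T^{-1}\tau^{-K})$ for every $K$ if and only if $a=0$ and $P=0$.
\end{theorem}

Suppose now that $\sE$ is not nilpotent, and let $2^{-\beta}$ be its spectral radius. Since $|\sE|\le C\epsilon_0$, we have $\beta\ge1$. Fix a complex row vector $\omega\ne0$ and a number $\zeta_0$ with
\[
 \omega\sE=2^{-\zeta_0}\omega,\qquad \operatorname{Re}\zeta_0=\beta,\qquad \operatorname{Im}\zeta_0\ge0,
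\]
and put $\zeta_k=\zeta_0+2\pi\ii k/\log2$ for $k\ge1$. For two solutions with the same masses define
\begin{equation}\label{eq:b}
 b_j(\tau)=-T\int_\R\theta_j(\tilde u_j-u_j)\,dx\quad(\tau\ge0),\qquad b_j(\tau)=0\quad(\tau<0).
\end{equation}

\begin{theorem}\label{thm:inv}
Suppose that $\sE$ is not nilpotent. For all $U_0,\tilde U_0\in\mathcal B_M$ and $k\ge1$ the limit
\begin{equation}\label{eq:I}
 I_k(\tilde U_0,U_0)=\lim_{R\to\infty}\int_R^{2R}\tau^{\zeta_k}\,\omega b(\tau)\,d\tau
\end{equation}
exists and is Lipschitz in $\tilde U_0$. In the nonresonant case it equals $2^{-\zeta_0}\int_1^2\tau^{\zeta_k}\omega P'(\tau)\,d\tau$.

For every $q\ge1$ there is a $2q$-dimensional space $\mathcal V_q\subset C_c^\infty(\R;\R^n)$ of functions of zero mass with the following property. For every $U_0\in\mathcal B_M$ the map
\[
 w_0\longmapsto\bigl(I_k(U_0+w_0,U_0)\bigr)_{1\le k\le q}
\]
is a bi-Lipschitz homeomorphism from $\{w_0\in\mathcal V_q:U_0+w_0\in\mathcal B_M\}$ onto an open subset of $\mathbb C^q$.
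\end{theorem}

\begin{theorem}\label{thm:no}
Suppose that $\sE$ is not nilpotent.

\emph{(i)} Let $U_*\in\mathcal B_M$, and let $\Lambda$ be any continuous map from a neighborhood of $U_*$ in $U_*+\mathcal V_q$ into $\R^q$. Arbitrarily close to $U_*$ there are $U_0,\tilde U_0\in U_*+\mathcal V_q$ with $\Lambda(U_0)=\Lambda(\tilde U_0)$ and
\begin{equation}\label{eq:lower}
 \limsup_{t\to\infty}\ t(\log t)^{\beta+1}\|\tilde U(t)-U(t)\|_\infty>0.
\end{equation}

\emph{(ii)} Fix arbitrary functions $V_1,\dots,V_n$ of $(x,t)$. Call $U_0\in\mathcal B_M$ expandable if, for each $i$ and uniformly for $|z_i|\le\tau$,
\begin{equation}\label{eq:powerlog}
 u_i=V_i+\sum_{l}T^{\mu_l}\tau^{\mu_l'}F_l(z_i)+o(T^{-1}\tau^{-\beta-1}).
\end{equation}
Here the sum is finite, the exponents are real, the $F_l$ are continuous and polynomially bounded, and all of them may depend on $i$ and $U_0$. Then every $I_k$ vanishes on every pair of expandable data. In particular, the expandable data are nowhere dense in $\mathcal B_M$.
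\end{theorem}

By (i), a profile that depends on the data only through $M$ and finitely many continuous parameters $\Lambda$ cannot approximate all nearby solutions to $O(t^{-1-\delta})$, for any $\delta>0$. If $U_*$ is smooth and compactly supported, so are all the data involved.

We say that the system \emph{has a cycle} if $c_{i_1i_2}c_{i_2i_3}\cdots c_{i_mi_1}\neq0$ for some distinct indices $i_1,\dots,i_m$ with $m\ge2$.

\begin{theorem}\label{thm:cycle}
If the system has a cycle, then $\sE(M)$ is not nilpotent for any $M$ outside a proper real-analytic subset of $\R^n$. If it has no cycle, there is $\delta>0$ such that, for all $U_0,\tilde U_0\in\mathcal B_M$ and uniformly in $x$,
\[
 \tilde u_i-u_i=a_iT^{-1}\vartheta_i'(z_i)+O(T^{-1-\delta}),
\]
where $a\in\R^n$ is Lipschitz in $\tilde U_0$.
\end{theorem}

We apply these theorems to two models. For \eqref{eq:p} put $c=\sqrt{-p'(1)}$, $\lambda_1=c$, $\lambda_2=-c$ and, as in \cite{Ko,LWSX},
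\[
 u_1=\frac{p''(1)}{4c}\Bigl[-(v-1)+\frac uc\Bigr],\qquad u_2=\frac{p''(1)}{4c}\Bigl[(v-1)+\frac uc\Bigr].
\]
The second model is the heat-conducting polytropic gas near $(v,u,E)=(1,0,e_*)$:
\begin{equation}\label{eq:nsf}
 v_t-u_x=0,\qquad u_t+p_x=\nu\Bigl(\frac{u_x}v\Bigr)_x,\qquad
 E_t+(pu)_x=\Bigl(\frac{\nu'e_x+\nu uu_x}{v}\Bigr)_x .
\end{equation}
Here $e=E-u^2/2$, $p=(\gamma-1)e/v$, $\gamma>1$, and $\nu,\nu',e_*>0$.

\begin{corollary}\label{cor:gas}
\emph{(i)} For \eqref{eq:p} with $M_1M_2\ne0$, Theorems~\ref{thm:exp}--\ref{thm:no} apply, with $m_i=M_i/\nu$ and
\[
 4^{-\beta}=|\rho|,\qquad \rho=\Bigl(\frac{m_1}{1-e^{-m_1}}-1\Bigr)\Bigl(\frac{m_2}{e^{m_2}-1}-1\Bigr).
\]
There are constants $s_i$ and smooth functions $\Omega_i$ with $\Omega_i(\,\cdot+\log4)=(\sgn\rho)\,\Omega_i$ such that, uniformly in $x$,
\begin{equation}\label{eq:gas}
 \tilde u_i-u_i=\bigl[s_i+\tau^{-\beta}\Omega_i(\log\tau)\bigr]\partial_x\theta_i+O(T^{-1}\tau^{-\beta-1}).
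\end{equation}
For each $U_0\in\mathcal B_M$, both $\Omega_1$ and $\Omega_2$ are nonconstant for all $\tilde U_0$ in an open dense subset of $\mathcal B_M$.

\emph{(ii)} For \eqref{eq:nsf} with $\gamma\ne5/3$, Theorems~\ref{thm:exp}--\ref{thm:no} apply whenever both acoustic masses are nonzero. For $\gamma=5/3$ the system has no cycle.
\end{corollary}

\begin{remark}
The profile subtracted in \cite{LWSX} depends only on $M$. Hence \eqref{eq:gas} describes how the remainder of that paper depends on the data, and that profile is an admissible choice of $V_i$ in \eqref{eq:powerlog}. We do not expand the part of the solution that depends only on $M$. We also make no claim about large data, or about a possible breakdown at a higher order when $\gamma=5/3$.
\end{remark}

\section{Decay estimates}\label{sec:decay}

In Sections~\ref{sec:decay}--\ref{sec:duhamel} and in the appendix, the positive constants $C,\kappa,\delta,t_0$ depend only on the system. They may change from line to line.

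\subsection{The constant-coefficient kernel}
For a function $h(x,t)$ with spatial Fourier transform $\hat h$, set
\[
 [h]_\alpha=\sup_{t\ge0,\ \xi\in\R}T^\alpha\langle\xi\sqrt T\rangle^4|\hat h(\xi,t)|,\qquad
 \tn h_\alpha=[h]_\alpha+[\Pi h_x]_{\alpha+1/2}.
\]
The Hausdorff--Young inequality and the bound $\langle\cdot\rangle^{-4}*\langle\cdot\rangle^{-4}\le C\langle\cdot\rangle^{-4}$ give
\begin{gather}
 \|\partial_x^kh(t)\|_q\le C[h]_\alpha T^{-\alpha-\frac{k+1}2+\frac1{2q}},\qquad 0\le k\le2,\quad 2\le q\le\infty,\label{eq:emb}\\
 [h_1h_2]_{\alpha_1+\alpha_2+1/2}\le C[h_1]_{\alpha_1}[h_2]_{\alpha_2}.\label{eq:prod}
\end{gather}
If $\Phi$ is smooth, $\Phi(0)=0$ and $[h]_0$ is small, then also
\begin{equation}\label{eq:comp}
 [\Phi(h)]_0\le C[h]_0 .
\end{equation}
To see this, fix $t$ and write $h=T^{-1/2}k(x/\sqrt T)$. Replacing $\Phi$ by the uniformly smooth function $\sqrt T\Phi(\cdot/\sqrt T)$ reduces the claim to $T=1$, and we may assume $\Phi'(0)=0$. Since $\|k\|_{H^3}\le C[h]_0$, we have $\|\Phi(k)\|_1+\|\Phi'(k)\|_{H^3}\le C[h]_0$. The $L^1$ bound handles $|\xi|\le1$. The Fourier transform of $\partial_x\Phi(k)=\Phi'(k)k_x$ is $O([h]_0^2\langle\xi\rangle^{-3})$: split the convolution according to which frequency exceeds $|\xi|/2$, and use the Cauchy--Schwarz inequality. This handles $|\xi|\ge1$.

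Let $\mathcal S(t)$ be the multiplier $e^{tL(\xi)}$, and let $\mathcal Dh(t)=\int_0^t\mathcal S(t-s)\partial_xh(s)\,ds$.

\begin{lemma}\label{lem:lin}
We have $\tn{\mathcal Sw_0}_0\le C\|w_0\|_{X_0}$. If $\int w_0=0$, then $\tn{\mathcal Sw_0}_{1/2}\le C\|w_0\|_{X_1}$. If $h=\Pi h$ and $0\le\alpha\le3/8$, then
\begin{equation}\label{eq:D}
 \tn{\mathcal Dh}_\alpha\le C[h]_{\alpha+1/2}.
\end{equation}
For the frequencies $|\xi|\le1$ the condition $h=\Pi h$ is not needed. Finally, $|\xi e^{tL(\xi)}\Pi|\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
The first two bounds follow from (H3), from $|\hat w_0|\le C\langle\xi\rangle^{-5}\|w_0\|_{X_0}$, and from $|\hat w_0|\le|\xi|\|xw_0\|_1$ in the case of zero mass.

Let $|\xi|\le1$ and $y=|\xi|\sqrt T$. Splitting at $s=t/2$ gives
\[
 |\xi|\int_0^te^{-\kappa\xi^2(t-s)}S^{-\alpha-\frac12}\langle\xi\sqrt S\rangle^{-4}ds
 \le CT^{-\alpha}\bigl(ye^{-\kappa y^2/2}+\min(y,y^{-1})\langle y\rangle^{-4}\bigr)\le CT^{-\alpha}\langle y\rangle^{-5}.
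\]
This is \eqref{eq:D} for these frequencies. The last assertion is immediate there.

Let $|\xi|\ge1$ and $L_0=-\xi^2B_0$. For small $\kappa$ we have $|e^{tL}|\le Ce^{-\kappa t}$ and $|e^{tL_0}\Pi|\le Ce^{-2\kappa\xi^2t}$, and $L_0$ commutes with $\Pi$. We use the two identities
\begin{align*}
 e^{tL}\Pi&=e^{tL_0}\Pi-\ii\xi\int_0^te^{(t-s)L}Ae^{sL_0}\Pi\,ds,\\
 \Pi e^{tL}\Pi&=e^{tL_0}\Pi-\ii\xi\int_0^t\Pi e^{(t-s)L_0}Ae^{sL}\Pi\,ds.
\end{align*}
The first gives $|e^{tL}\Pi|\le Ce^{-2\kappa\xi^2t}+C|\xi|^{-1}e^{-\kappa t}$, which proves the last assertion. Inserting this bound in the second gives
\[
 \int_0^\infty e^{\kappa t/2}\bigl(|\xi|\,|e^{tL}\Pi|+\xi^2|\Pi e^{tL}\Pi|\bigr)\,dt\le C.
\]
Here $\langle\xi\sqrt S\rangle$ is comparable to $|\xi|\sqrt S$, and $T\le S(1+t-s)$. Hence \eqref{eq:D} follows.
\end{proof}

\subsection{The solution and the difference of two solutions}
Write \eqref{eq:sys} as
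\begin{equation}\label{eq:mild}
 U=\mathcal SU_0+\mathcal D\mathcal N(U),\qquad \mathcal N(U)=-(f(U)-AU)+(B(U)-B_0)U_x .
\end{equation}
By (H2), $\mathcal N=\Pi\mathcal N$. With $w=\tilde U-U$ we have $\mathcal N(\tilde U)-\mathcal N(U)=\mathcal A_0w+\mathcal A_1w_x$, where
\begin{equation}\label{eq:coef}
\begin{gathered}
 \mathcal A_0h=-\int_0^1\bigl(f'(U+\varsigma w)-A\bigr)h\,d\varsigma+\int_0^1\bigl(B'(U+\varsigma w)h\bigr)\Pi U_x\,d\varsigma,\\
 \mathcal A_1=(B(\tilde U)-B_0)\Pi.
\end{gathered}
\end{equation}
Let $\Theta=\sum_i\theta_ir_i$.

\begin{proposition}\label{prop:decay}
If $\epsilon_0$ is small, every $U_0\in\mathcal B_M$ generates a global strong solution, unique in a small ball of $\tn\cdot_0$, and
\begin{equation}\label{eq:U}
 \tn U_0+\tn{U-\Theta}_{1/4}\le C\epsilon_0,\qquad \|xU(t)\|_2\le C\epsilon_0T.
\end{equation}
For $U_0,\tilde U_0\in\mathcal B_M$,
\begin{equation}\label{eq:diff}
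 \tn{\tilde U-U}_{3/8}\le C\|\tilde U_0-U_0\|_{X_1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:prod}, \eqref{eq:comp} and \eqref{eq:D}, any two functions that are small in $\tn\cdot_0$ satisfy
\begin{equation}\label{eq:contr}
 \tn{\mathcal D(\mathcal N(\tilde U)-\mathcal N(U))}_\alpha\le C\bigl(\tn U_0+\tn{\tilde U}_0\bigr)\tn{\tilde U-U}_\alpha,\qquad 0\le\alpha\le\tfrac38.
\end{equation}
The case $\alpha=0$ solves \eqref{eq:mild} by contraction, with $\tn U_0\le C\epsilon_0$. The solution is bounded in $H^3$, and $\Pi U$ is bounded in $H^4$. Estimate \eqref{eq:contr} also holds on each bounded time interval, where all the norms are finite, so its right side can be absorbed. The case $\alpha=3/8$ then gives \eqref{eq:diff}.

Next, $\tn\Theta_0\le C\epsilon_0$ and
\[
 U-\Theta=\mathcal S(U_0-\Theta(0))+\mathcal D(\mathcal N(U)-\mathcal N(\Theta))+\mathcal D(\mathcal R+\mathcal R'),
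\]
where
\[
 \mathcal R=\sum_{i\ne j}r_i\Bigl(d_{ij}\theta_{j,x}-\frac{c_{ij}}2\theta_j^2\Bigr),\qquad
 \mathcal R'=\mathcal N(\Theta)+\frac12\sum_{i,j}r_ic_{ij}\theta_j^2 .
\]
Since $U_0-\Theta(0)$ has zero mass, the bound for $U-\Theta$ follows once we show $\tn{\mathcal D(\mathcal R+\mathcal R')}_{1/4}\le C\epsilon_0$.

The term $\mathcal R'$ consists of cubic terms, terms of type $\Theta\Theta_x$, and products of different waves. Hence $\|\partial_x^k\mathcal R'\|_1\le C_k\epsilon_0T^{-1-k/2}$ for all $k$. Likewise $\|\partial_x^k\mathcal R\|_1\le C_k\epsilon_0T^{-(1+k)/2}$. By (H3), the frequencies $|\xi|\ge1$ therefore contribute $O(\epsilon_0(|\xi|\sqrt T)^{-K})$ for every $K$. The low frequencies of $\mathcal R'$ are covered by Lemma~\ref{lem:lin}.

Each term of $\hat{\mathcal R}(\xi,s)$ has the form $r_iS^{-1/2}e^{-\ii\lambda_j\xi S}H(\xi\sqrt S)$ with $i\ne j$, where $H$ is a Schwartz function of size $O(\epsilon_0)$. For $|\xi|\le1$, perturbation of the simple eigenvalues of $A$, together with (H3), gives
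\[
 e^{tL}r_i=e^{-\ii\lambda_i\xi t-d_i\xi^2t}r_i+O(|\xi|e^{-\kappa\xi^2t}).
\]
With $y=|\xi|\sqrt T$, the error contributes $O(\epsilon_0T^{-1/2}\langle y\rangle^{-5})$. The main term contributes a quantity of modulus at most
\[
 C|\xi|\Bigl|\int_1^Te^{\ii(\lambda_i-\lambda_j)\xi S}N(S)\,dS\Bigr|,\qquad
 N(S)=e^{-d_i\xi^2(T-S)}S^{-1/2}H(\xi\sqrt S),
\]
and $|N|+S|N'|\le C\epsilon_0S^{-1/2}\langle y\rangle^{-6}$. We estimate directly for $S\le1/|\xi|$ and integrate by parts for $S\ge1/|\xi|$. The result is at most $C\epsilon_0|\xi|^{1/2}\langle y\rangle^{-6}\le C\epsilon_0T^{-1/4}\langle y\rangle^{-5}$, as required.

It remains to bound $xU$. For $0<h\le1$ let $Y(t)=\|h^{-1}(e^{-\ii hx}-1)U(t)\|_2$, and take the difference quotient of step $h$ in $\xi$ in \eqref{eq:mild}. Duhamel's formula and (H3) give $|\partial_\xi e^{tL}|\le Ct\langle\xi\rangle e^{-\kappa\xi^2t/(1+\xi^2)}$, so $|\partial_\xi(\xi e^{tL})|\le C\langle\xi\rangle^2T^{1/2}$. Also $\|\mathcal N(U(s))\|_{H^2}\le C\epsilon_0S^{-3/4}$ and $|\mathcal N(U)|\le C\epsilon_0S^{-1/2}|U|$. With the last assertion of Lemma~\ref{lem:lin} we obtain
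\[
 Y(t)\le C\epsilon_0T+C\epsilon_0\int_0^t(t-s)^{-1/2}S^{-1/2}Y(s)\,ds .
\]
Thus $Y(t)\le C\epsilon_0T$ uniformly in $h$, and we let $h\to0$.
\end{proof}

\section{Exact equations for the difference}\label{sec:exact}

\subsection{The difference and its antiderivative}
Fix $U_0,\tilde U_0\in\mathcal B_M$ and put
\[
 w=\tilde U-U,\qquad w_i=l_iw,\qquad \eta=\|w(0)\|_{X_1},\qquad F=\mathcal A_0w+\mathcal A_1w_x .
\]
By \eqref{eq:diff}, \eqref{eq:emb} and \eqref{eq:prod},
\begin{equation}\label{eq:w}
 \|\partial_x^kw(t)\|_q+T^{1/2}\|\partial_x^kF(t)\|_q\le C\eta T^{-\frac78-\frac k2+\frac1{2q}},\qquad 0\le k\le2,\quad 2\le q\le\infty.
\end{equation}
Since $w(0)$ has zero mass, $W^0(x)=\int_{-\infty}^xw(y,0)\,dy$ satisfies
\begin{equation}\label{eq:W0}
 \|W^0\|_1\le C\eta,\qquad \|xW^0\|_1\le C\|w(0)\|_{X_2}.
\end{equation}
The function $W=\mathcal S(t)W^0+\int_0^t\mathcal S(t-s)F(s)\,ds$ is an antiderivative of $w$. With
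\[
 \mathcal L_i=\partial_t+\lambda_i\partial_x-d_i\partial_x^2,
\]
its components satisfy $\mathcal L_iW_i=\sum_{j\ne i}d_{ij}w_{j,x}+F_i$.

We call $h$ an \emph{integrable source} if, for some $\delta>0$ and all $R>0$,
\begin{equation}\label{eq:tame}
 \|h(s)\|_1+S^{1/2}\|h(s)\|_\infty\le C\eta S^{-1-\delta},\qquad
 \int_{|y|>R}|h(y,s)|\,dy\le C\eta\Bigl(\frac SR\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:F}
We have $F_i=-\sum_{j,k}c_{ijk}\theta_kw_j+F_i'$, where $F_i'$ is an integrable source.
\end{lemma}

\begin{proof}
Here $F'=(\mathcal A_0+f''(0)(\Theta,\cdot))w+\mathcal A_1w_x$. By \eqref{eq:coef} and \eqref{eq:U}, the first coefficient is bounded in $[\cdot]_{1/4}$ and the second in $[\cdot]_0$. The Cauchy--Schwarz inequality and \eqref{eq:w} give the first bound in \eqref{eq:tame} with $\delta=1/8$.

Both coefficients are $O(|U|+|\tilde U|+|U_x|+|\Theta|)$. Their norms in $L^2(|x|>R)$ are $O((T/R)^{1/2})$, by \eqref{eq:U} and the inequality $\|U_x\|_2^2\le C\|U\|_2\|U_{xx}\|_2$ on a half-line. This gives the second bound.
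\end{proof}

\subsection{Cole--Hopf conjugation}
We first remove the cross diffusion. Set
\begin{equation}\label{eq:Wt}
 \widetilde W_i=W_i+\sum_{j\ne i}\gamma_{ij}w_j,\qquad \gamma_{ij}=\frac{d_{ij}}{\lambda_j-\lambda_i}.
\end{equation}
Since $\mathcal L_iw_j=(\lambda_i-\lambda_j)w_{j,x}+(l_jB_0w-d_iw_j)_{xx}+F_{j,x}$, we obtain
\begin{equation}\label{eq:LW}
 \mathcal L_i\widetilde W_i=-\sum_{j,k}c_{ijk}\theta_kw_j+F_i'+\partial_xQ_i,\qquad
 Q_i=\sum_{j\ne i}\gamma_{ij}\bigl[(l_jB_0w-d_iw_j)_x+F_j\bigr].
\end{equation}
By \eqref{eq:w}, $w_i=\partial_x\widetilde W_i+O(\eta T^{-11/8})$, and $Q=Q_i$ satisfies
\begin{equation}\label{eq:Q}
 \|Q(t)\|_2\le C\eta T^{-9/8},\qquad \|Q(t)\|_\infty+T^{1/2}\|Q_x(t)\|_\infty\le C\eta T^{-11/8}.
\end{equation}

Let $\phi_i(x,t)=\varphi_i(z_i)$. This function is bounded above and below by positive constants, $\mathcal L_i\phi_i=0$, and $-2d_i\phi_{i,x}=c_{ii}\theta_i\phi_i$. Hence $\mathcal L_i(\phi_ih)=\phi_i(\mathcal L_ih+c_{ii}\theta_ih_x)$. For $Z_i=\phi_i\widetilde W_i$ the term $j=k=i$ in \eqref{eq:LW} cancels:
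\begin{equation}\label{eq:LZ}
 \mathcal L_iZ_i=-\sum_{(j,k)\ne(i,i)}c_{ijk}\phi_i\theta_kw_j+h_i+\partial_x(\phi_iQ_i),
\end{equation}
where
\[
 h_i=\phi_iF_i'+c_{ii}\phi_i\theta_i\sum_{j\ne i}\gamma_{ij}w_{j,x}-\phi_{i,x}Q_i .
\]
The last two terms are a wave of type $\theta_i$ times a function of size $O(\eta T^{-11/8})$. Thus $h_i$ is an integrable source. The function $\phi_iQ_i$ satisfies \eqref{eq:Q}.

\section{Duhamel formula and pointwise estimates}\label{sec:duhamel}

Let $J_ih(t)=\int_0^t\Gamma_i(\cdot,t-s)*h(s)\,ds$ and $\kappa_0=\frac12\min_{i\neq j}|\lambda_i-\lambda_j|$. We write $Y\simeq Y'$ if, for some $\delta>0$,
\[
 \|\partial_x^l(Y-Y')(t)\|_\infty\le C\eta T^{-\frac{1+l}2-\delta},\qquad l=0,1,\quad t\ge t_0 .
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:conv}
\emph{(i)} If $Q$ satisfies \eqref{eq:Q}, then $J_i\partial_xQ\simeq0$.

\emph{(ii)} If $h$ is an integrable source, then $J_ih\simeq\bigl(\int_0^\infty\!\int_\R h\bigr)\Gamma_i(x,T)$.

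\emph{(iii)} Let $|h(y,s)|\le C\eta S^{-11/8}e^{-(y-\lambda_kS)^2/(CS)}$. Then $|\partial_xJ_ih|\le C\eta T^{-1-\delta}$ for $|x-\lambda_iT|\ge\kappa_0T$ and $t\ge t_0$. If $k\ne i$, then also
\[
 J_ih\simeq\int_0^\infty\Bigl(\int_\R h(y,s)\,dy\Bigr)\Gamma_i\bigl(x-(\lambda_k-\lambda_i)S,T\bigr)\,ds .
\]
\end{lemma}

By \eqref{eq:w}, every product $\theta_kw_j$ satisfies the hypothesis of (iii). The mixed products are smaller.

\begin{lemma}\label{lem:mixed}
For $j\ne k$ the product $\theta_kw_j$ is an integrable source.
\end{lemma}

\begin{proof}
Apply Duhamel's formula to the equation \eqref{eq:LW} for $\widetilde W_j$, differentiate once, and let $|x-\lambda_jT|\ge\kappa_0T$ and $t\ge t_0$. The initial term is $\Gamma_j(\cdot,t)*\partial_x\widetilde W_j(0)$. It is $O(\eta T^{-3/2})$, as one sees by splitting at $|y|=\kappa_0T/2$ and using $\|\langle y\rangle\partial_y\widetilde W_j(0)\|_1\le C\eta$. The other terms are $O(\eta T^{-1-\delta})$ by Lemma~\ref{lem:conv}, because $\partial_x\Gamma_j(x,T)$ is exponentially small here. Hence $|w_j|\le C\eta T^{-1-\delta}$ in this region.

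In the complementary region $|x-\lambda_kT|\ge\kappa_0T$, so $\theta_k$ is exponentially small. This proves the first bound in \eqref{eq:tame}; for $t\le t_0$ it follows from \eqref{eq:w}. The second bound follows from the Gaussian decay of $\theta_k$.
\end{proof}

Recall $b$ from \eqref{eq:b}. By \eqref{eq:w},
\begin{equation}\label{eq:bcrude}
 |b(\tau)|\le C\eta e^{\tau/8}.
\end{equation}

\begin{proposition}\label{prop:rep}
There are numbers $|\alpha_i|\le C\eta$ such that, uniformly in $x\in\R$ and $t\ge0$,
\begin{equation}\label{eq:rep}
 Tw_i(x,t)=\partial_z\Bigl(\frac{\mathcal Z_i}{\varphi_i}\Bigr)(z_i,\tau)+O(\eta e^{-\delta\tau}),
\end{equation}
where
\begin{equation}\label{eq:Z}
\begin{split}
 \mathcal Z_i(z,\tau)={}&\alpha_iG_i(z)+\int_\R G_i(z-ye^{-\tau/2})\,\varphi_i^{\sgn y}\,W_i^0(y)\,dy\\
 &+\sum_{j\ne i}\sC_{ij}\int_\R G_i\bigl(z-(\lambda_j-\lambda_i)e^\sigma\bigr)\,b_j(\tau/2+\sigma)\,d\sigma .
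\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $t\le t_0$ both sides of \eqref{eq:rep} are $O(\eta)$. For $t\ge t_0$ we apply Duhamel's formula to \eqref{eq:LZ}.

The difference $Z_i(y,0)-\varphi_i^{\sgn y}W_i^0(y)$ has norm $O(\eta)$ in $L^1(\langle y\rangle dy)$. Its evolution is therefore $\simeq$ a multiple $O(\eta)$ of $\Gamma_i(x,T)$. In the evolution of $\varphi_i^{\sgn y}W_i^0$ we may replace $\Gamma_i(\cdot,t)$ by $\Gamma_i(\cdot,T)$, by \eqref{eq:W0}.

The divergence term is $\simeq0$. By Lemmas~\ref{lem:conv}(ii) and \ref{lem:mixed}, the source $h_i$ and the terms with $j\ne k$ contribute multiples $O(\eta)$ of $\Gamma_i(x,T)$.

There remain the terms $-c_{ij}\phi_i\theta_jw_j$ with $j\neq i$. Replacing $c_{ij}\phi_i$ by $\sC_{ij}$ changes them by an exponentially small integrable source. The mass of $-\theta_jw_j$ at time $s$ is $b_j(\log S)/S$. We apply Lemma~\ref{lem:conv}(iii) and substitute $S=e^{\tau/2+\sigma}$. Altogether,
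\[
 Z_i\simeq T^{-1/2}\mathcal Z_i(z_i,\tau).
\]
Since $w_i=\partial_x(Z_i/\phi_i)+O(\eta T^{-11/8})$ and $|\phi_{i,x}|\le CT^{-1/2}$, this gives \eqref{eq:rep}.
\end{proof}

\section{The echo equation}\label{sec:echo}

From now on constants may also depend on $M$ and on the indices $k,K,q$.

\subsection{Derivation and the kernel}
We have $b_i=-M_i\int\vartheta_i(z_i)\,Tw_i\,dz_i$. Inserting \eqref{eq:rep} and integrating by parts leads to the function
\[
 k_i(y)=M_i\int_\R\frac{\vartheta_i'(z)}{\varphi_i(z)}\,G_i(z-y)\,dz .
\]

\begin{lemma}\label{lem:k}
We have $k_i(y)=-\dfrac{M_i}{4d_i}\,y\,H_i(y)$, where $H_i=G_i*(G_i/\varphi_i^2)$, and
\begin{equation}\label{eq:kint}
 2\varphi_i^\pm\int_0^\infty k_i(\pm y)\,\frac{dy}y=\rho_i^\pm .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$ and put $\chi=G/\varphi^2$. From $\varphi'=-mG$ and $G'=-zG/(2d)$ we get $2\vartheta'/\varphi=\chi'-z\chi/(2d)$. Integration by parts gives
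\[
 2k(y)=M\int\chi(z)\,\frac{(z-y)-z}{2d}\,G(z-y)\,dz=-\frac M{2d}\,yH(y).
\]
Next substitute $\varsigma=\int_{-\infty}^zG$. For $m\ne0$, integrate by parts and use $\int_0^1(\varphi^--m\varsigma)^{-1}d\varsigma=1$ to find
\[
 \int_0^\infty H=\int_0^1\frac{\varsigma\,d\varsigma}{(\varphi^--m\varsigma)^2}=\frac{1-\varphi^+}{m\varphi^+},\qquad
 \int_{-\infty}^0H=\int_0^1\frac{(1-\varsigma)\,d\varsigma}{(\varphi^--m\varsigma)^2}=\frac{\varphi^--1}{m\varphi^-}.
\]
For $m=0$ both integrals equal $1/2$. This proves \eqref{eq:kint}.
\end{proof}

Define
\[
 \sK_{ij}(\sigma)=\sC_{ij}\,k_i\bigl((\lambda_j-\lambda_i)e^\sigma\bigr),\qquad
 (\mathcal Kh)(\tau)=\int_\R\sK(\sigma)h(\tau/2+\sigma)\,d\sigma,\qquad
 \sK_l=\int_\R\sK(\sigma)\frac{\sigma^l}{l!}\,d\sigma .
\]
By Lemma~\ref{lem:k}, for small $\epsilon_0$,
\begin{equation}\label{eq:K}
 \sK_0=\tfrac12\sE,\qquad |\sK^{(l)}(\sigma)|\le C_l\epsilon_0e^{-|\sigma|},\qquad
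 \int_\R|\sK(\sigma)|e^{|\sigma|/2}d\sigma\le\tfrac14 .
\end{equation}
Since $k_i(0)=0$, the term $\alpha_iG_i$ in \eqref{eq:Z} does not contribute to $b_i$. We have thus obtained the \emph{echo equation}
\begin{equation}\label{eq:echo}
 b=\mathcal Kb+g\quad\text{on }\R,\qquad |g(\tau)-\mathbf 1_{\tau\ge0}\,g^0(\tau)|\le C\eta e^{-\delta|\tau|},
\end{equation}
where
\begin{equation}\label{eq:g0}
 g_i^0(\tau)=\int_\R k_i(ye^{-\tau/2})\,\varphi_i^{\sgn y}\,W_i^0(y)\,dy .
\end{equation}
For $\tau<0$ the bound in \eqref{eq:echo} follows from $b(\tau)=0$, \eqref{eq:bcrude} and \eqref{eq:K}. The constants in \eqref{eq:echo} do not depend on the two solutions. By \eqref{eq:W0},
\begin{equation}\label{eq:g}
 |g(\tau)|\le C\|w(0)\|_{X_2}\,e^{-\delta|\tau|}.
\end{equation}
By \eqref{eq:K}, $\mathcal K$ has norm at most $1/2$ on $e^{|\tau|/8}L^\infty$, on $L^\infty$ and on $L^1$. In view of \eqref{eq:bcrude}, $b=\sum_{l\ge0}\mathcal K^lg$. Hence $b$ is bounded, and
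\begin{equation}\label{eq:bL1}
 \|b\|_1\le2\|g\|_1 .
\end{equation}

\subsection{Self-similar asymptotics}
For $\mu\ge0$ let $\Sigma^\mu$ be the space of smooth functions $h:\R\to\R^n$ such that, for every $k\ge0$, $h^{(k)}$ is bounded and $h^{(k)}(\tau)=O(\tau^{-\mu-k})$ as $\tau\to+\infty$. Taylor's formula and \eqref{eq:K} give
\begin{equation}\label{eq:taylor}
 (\mathcal Kh)(2\tau)-\sum_{l\le K}\sK_lh^{(l)}(\tau)\in\Sigma^{\mu+K+1}\qquad\text{for }h\in\Sigma^\mu .
\end{equation}

We call a smooth function $\pi:(0,\infty)\to\R^n$ \emph{self-similar} if $\pi(2\tau)=\sK_0\pi(\tau)$. It then takes its values in $V=\Ran\sE^n$, on which $\sK_0$ is invertible. When speaking of $\Sigma^\mu$, we cut $\pi$ off smoothly below $\tau=1$. Iterating the defining relation forward and backward shows two facts.
\begin{itemize}
\item Every self-similar function lies in $\Sigma^\mu$ for all $\mu<\beta+1$. If $\sE$ is nilpotent, we set $\beta=\infty$; then $\pi=0$.
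\item There is $\mu_*$ such that no nonzero self-similar function lies in $\Sigma^{\mu_*}$.
\end{itemize}

\begin{lemma}\label{lem:dyadic}
Suppose that $h\in\Sigma^\mu$ and that $e(\tau)=h(2\tau)-\sK_0h(\tau)$ belongs to $\Sigma^{\mu+1}$. Then $h-\pi\in\Sigma^{\mu+1/2}$ for some self-similar $\pi$.
\end{lemma}

\begin{proof}
Choose $\mu'\in(\mu+\frac12,\mu+1)$ so that no eigenvalue of $\sK_0$ has modulus $2^{-\mu'}$. Let the subscripts $>$ and $<$ denote the spectral components of larger and smaller modulus. On the first component $|\sK_0^{-m}|\le C2^{m\mu'}$, so
\[
 \pi(\tau)=\lim_{m\to\infty}\sK_0^{-m}h_>(2^m\tau)=h_>(\tau)+\sum_{m\ge0}\sK_0^{-m-1}e_>(2^m\tau)
\]
converges with all derivatives. It is self-similar, and $\pi-h_>\in\Sigma^{\mu+1}$. On the second component $|\sK_0^m|\le C2^{-m\mu'}$, and
\[
 h_<(2^m\tau)=\sK_0^mh_<(\tau)+\sum_{l<m}\sK_0^{m-1-l}e_<(2^l\tau).
\]
For $1\le\tau\le2$ the right side is $O(2^{-m\mu'})$, together with each of its $\tau$-derivatives. Hence $h_<\in\Sigma^{\mu'}$.
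\end{proof}

\begin{proposition}\label{prop:asym}
\emph{(i)} If $\sE$ is not nilpotent, then $b(\tau)=O(\tau^{-\beta-1/2})$.

\emph{(ii)} Let $\sE$ be nonresonant. There are linear maps $\sQ_k:V\to\R^n$, depending only on $M$ and with $\sQ_0$ the inclusion, and a self-similar $\pi$, such that for every $K$
\begin{equation}\label{eq:bexp}
 b(\tau)=\sum_{k\le K}\sQ_k\pi^{(k)}(\tau)+O(\tau^{-K}).
\end{equation}
If $b$ decays faster than every power of $\tau$, then $\pi=0$.
\end{proposition}

\begin{proof}
We work with $\tilde b=\mathcal Kb=b-g$. It is smooth with bounded derivatives, because derivatives can be placed on $\sK$. It satisfies $\tilde b=\mathcal K\tilde b+\mathcal Kg$, and all derivatives of $\mathcal Kg$ decay exponentially. For $k\ge1$,
\[
 \tilde b^{(k)}=2^{-k}\mathcal K\tilde b^{(k)}+(\mathcal Kg)^{(k)},\qquad
 (2k+|\tau/2+\sigma|)^{-k}\le2^ke^{|\sigma|/2}(2k+|\tau|)^{-k}.
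\]
By \eqref{eq:K}, $2^{-k}\mathcal K$ is a contraction both on $L^\infty$ and on $(2k+|\tau|)^{-k}L^\infty$. Therefore $\tilde b\in\Sigma^0$.

(i) Suppose that $\tilde b\in\Sigma^\mu$ with $\mu\le\beta$. By \eqref{eq:taylor} with $K=0$, Lemma~\ref{lem:dyadic} applies to $\tilde b$. Since self-similar functions belong to $\Sigma^{\mu+1/2}$, so does $\tilde b$. Finitely many such steps give $\tilde b\in\Sigma^{\beta+1/2}$.

(ii) For $k\ge1$ define $\sQ_k$ by
\[
 2^{-k}\sQ_k\sK_0|_V-\sK_0\sQ_k=\sum_{l=1}^k\sK_l\sQ_{k-l}.
\]
This Sylvester equation has a unique solution, because nonresonance means that $2^{-k}\sK_0|_V$ and $\sK_0$ have no common eigenvalue. Put $\mathcal Q_K\pi=\sum_{k\le K}\sQ_k\pi^{(k)}$. A self-similar $\pi$ satisfies $\pi^{(k)}(2\tau)=2^{-k}\sK_0\pi^{(k)}(\tau)$. Hence \eqref{eq:taylor} gives $(1-\mathcal K)\mathcal Q_K\pi\in\Sigma^{K+1}$.

Fix $K$. Suppose that $h=\tilde b-\mathcal Q_K\pi\in\Sigma^\mu$ for some self-similar $\pi$ and some $\mu\le K$. This holds for $\pi=0$ and $\mu=0$. Then $(1-\mathcal K)h\in\Sigma^{K+1}$, so Lemma~\ref{lem:dyadic} applies to $h$. It gives a self-similar $\pi_1\in\Sigma^\mu$ with $h-\pi_1\in\Sigma^{\mu+1/2}$. Replacing $\pi$ by $\pi+\pi_1$ raises $\mu$ by $1/2$. After $2K$ steps we reach $\mu=K$.

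Next we check that $\pi$ does not depend on $K$ for $K\ge\mu_*$. If $\mathcal Q_K\pi\in\Sigma^K$ and $\pi\in\Sigma^\mu$, then $\pi\in\Sigma^{\min(K,\mu+1)}$. Hence $\mathcal Q_K\pi\in\Sigma^K$ implies $\pi\in\Sigma^K$, and so $\pi=0$. Applied to the difference of two choices, this gives the independence of $K$, and \eqref{eq:bexp} follows for every $K$.

If $b$ decays rapidly, then so does $\tilde b$, and so do its derivatives by interpolation. Then $\mathcal Q_K\pi\in\Sigma^K$, and $\pi=0$.
\end{proof}

\subsection{The asymptotic invariants}

\begin{proposition}\label{prop:inv}
Let $\sE$ be non-nilpotent. The limit \eqref{eq:I} exists, and
\begin{equation}\label{eq:Iform}
 \Bigl|I_k-\int_1^\infty\tau^{\zeta_k}\omega g(\tau)\,d\tau\Bigr|\le C\int_\R\langle\tau\rangle^{\beta-1}|g(\tau)|\,d\tau ,
\end{equation}
with $C$ independent of the two solutions.
\end{proposition}

\begin{proof}
Write $\zeta=\zeta_k$, so that $\omega\sE=2^{-\zeta}\omega$. The adjoint of $\mathcal K$ acts on row vectors by
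\[
 \mathcal K^*\psi(s)=2\int_\R\psi(2s-2\sigma)\sK(\sigma)\,d\sigma .
\]
Fix an integer $K\ge\beta$, and consider
\[
 \psi(\tau)=\mathbf 1_{\tau\ge1}\sum_{l=0}^K\omega_l\tau^{\zeta-l},\qquad \omega_0=\omega .
\]
As $s\to\infty$, the image of the $l$-th term under $\mathcal K^*$ has an expansion in the powers $s^{\zeta-l},s^{\zeta-l-1},\dots$, with leading coefficient $2^{\zeta-l}\omega_l\sE$. For $l=0$ this coefficient is $\omega$. For $l\ge1$ the matrix $1-2^{\zeta-l}\sE$ is invertible, because $2^{\zeta-l}\sE$ has spectral radius $2^{-l}$. We can therefore choose $\omega_1,\dots,\omega_K$ successively so that $\psi-\mathcal K^*\psi$ is bounded on $[0,\infty)$.

By \eqref{eq:K}, for $s\ge0$ and $R\ge1$,
\[
 \bigl|\mathcal K^*(\psi\mathbf 1_{\tau\le2R})(s)-\mathbf 1_{s\le R}\,\mathcal K^*\psi(s)\bigr|\le CR^\beta e^{-|s-R|/2}.
\]
The integral of this bound against $|b|$ is $O(R^{-1/2})$, by Proposition~\ref{prop:asym}(i). For the same reason, replacing $\psi$ by $\tau^\zeta\omega$ in $\int_R^{2R}\psi b$ costs $O(R^{-1/2})$. Pairing \eqref{eq:echo} with $\psi\mathbf 1_{\tau\le2R}$ thus gives
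\[
 \int_1^{2R}\psi g=\int_R^{2R}\tau^\zeta\omega b+\int_0^R(\psi-\mathcal K^*\psi)b+o(1).
\]
Letting $R\to\infty$, we see that $I_k$ exists and
\[
 I_k=\int_1^\infty\psi g-\int_0^\infty(\psi-\mathcal K^*\psi)b .
\]
Now \eqref{eq:Iform} follows from \eqref{eq:bL1} and $\beta\ge1$.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\subsection{The expansion}
For $j\neq i$ put
\[
 N_{ij}(z,\sigma)=G_i\bigl(z-(\lambda_j-\lambda_i)e^\sigma\bigr)-\mathbf 1_{\sigma<0}\,G_i(z).
\]
For $\sigma<0$ this function and its $z$-derivatives are $O(e^\sigma)$. For $\sigma>0$ we substitute $y=e^\sigma$. This shows that
\begin{equation}\label{eq:N}
 \sup_z\int_\R e^{|\sigma|/2}|\partial_z^lN_{ij}(z,\sigma)|\,d\sigma<\infty\qquad(l\ge0).
\end{equation}
Define
\[
 a_i=\alpha_i+\int_\R\varphi_i^{\sgn y}W_i^0(y)\,dy+\sum_j\sC_{ij}\int_\R b_j .
\]
Then $|a|\le C\|w(0)\|_{X_2}$, by \eqref{eq:g} and \eqref{eq:bL1}. In view of \eqref{eq:W0} and $G_i/\varphi_i=\vartheta_i$, Proposition~\ref{prop:rep} becomes
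\begin{equation}\label{eq:final}
\begin{split}
 Tw_i={}&\Bigl[a_i-\sum_j\sC_{ij}\int_{\tau/2}^\infty b_j\Bigr]\vartheta_i'(z_i)\\
 &+\sum_{j\ne i}\sC_{ij}\int_\R\partial_z\Bigl(\frac{N_{ij}}{\varphi_i}\Bigr)(z_i,\sigma)\,b_j(\tau/2+\sigma)\,d\sigma+O(e^{-\delta\tau}),
\end{split}
\end{equation}
uniformly in $x$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $\pi$ from Proposition~\ref{prop:asym}(ii), and set $P(\tau)=-\int_{\tau/2}^\infty\pi$. The integral converges because $\beta\ge1$. Self-similarity gives \eqref{eq:P}, and
\[
 \pi^{(k)}(\tau/2)=2^{k+1}P^{(k+1)}(\tau),\qquad k\ge0.
\]
Insert \eqref{eq:bexp}, with $K+1$ in place of $K$, in \eqref{eq:final}. In the first line we obtain
\[
 -\int_{\tau/2}^\infty b=P(\tau)+\sum_{k=1}^{K+1}2^k\sQ_kP^{(k)}(\tau)+O(\tau^{-K}).
\]
In the second line we expand $\pi^{(k)}(\tau/2+\sigma)$ by Taylor's formula in $\sigma$. By \eqref{eq:N}, the coefficients are smooth bounded functions of $z_i$ that depend only on $M$, and the remainder is $O(\tau^{-K})$ uniformly in $z_i$. Terms $P^{(k)}$ with $k>K$ are also $O(\tau^{-K})$. This proves \eqref{eq:exp}.

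If $a=0$ and $P=0$, then \eqref{eq:exp} shows that $T\|w\|_\infty$ decays faster than every power of $\tau$. Conversely, suppose that it does. Then so does $b$, by \eqref{eq:b}. Proposition~\ref{prop:asym}(ii) gives $P=0$, and \eqref{eq:exp} then gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The entry $\sK_{ij}$ vanishes unless $i\ne j$ and $c_{ij}\ne0$. If there is no cycle, it follows that $\mathcal K^n=0$. Then $b=\sum_{l<n}\mathcal K^lg$ decays exponentially, by \eqref{eq:g} and \eqref{eq:K}. The asserted expansion follows from \eqref{eq:final} and \eqref{eq:N}. It determines $a$, which is therefore additive along chains of solutions. Since $|a|\le C\|w(0)\|_{X_2}$, it is Lipschitz.

If there is a cycle, take a shortest one, of length $m$. Choose $M_i\ne0$ exactly for the indices on it. The other rows of $\sE$ then vanish. Any further nonzero entry between indices of the cycle would produce a shorter cycle. Hence
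\[
 \operatorname{tr}\sE^m=m\,\sE_{i_1i_2}\cdots\sE_{i_mi_1}\neq0 .
\]
So the real-analytic function $M\mapsto\operatorname{tr}\sE(M)^m$ is not identically zero. Where it is nonzero, $\sE$ is not nilpotent.
\end{proof}

\subsection{Independence of the invariants}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The limits exist by Proposition~\ref{prop:inv}. Since $\theta_j$ is the same for all data in $\mathcal B_M$, they are additive:
\begin{equation}\label{eq:add}
 I_k(U_0'',U_0)=I_k(U_0'',U_0')+I_k(U_0',U_0).
\end{equation}
By \eqref{eq:Iform} and \eqref{eq:g}, $|I_k(\tilde U_0,U_0)|\le C\|\tilde U_0-U_0\|_{X_2}$. Hence $I_k$ is Lipschitz.

In the nonresonant case \eqref{eq:bexp} gives $b=\pi+O(\tau^{-\beta-3/2})$, and $\pi(\tau)=2P'(2\tau)=\sE P'(\tau)$. The integral $\int_R^{2R}\tau^{\zeta_k}\omega\pi\,d\tau$ is independent of $R$ by self-similarity. Thus
\begin{equation}\label{eq:IP}
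 I_k=2^{-\zeta_0}\int_R^{2R}\tau^{\zeta_k}\omega P'(\tau)\,d\tau\qquad\text{for every }R>0.
\end{equation}

We now construct $\mathcal V_q$. Since $\omega\sE\ne0$, there is an index $i$ such that $\omega_i\ne0$ and the $i$-th row of $\sE$ is nonzero. Then $M_i\ne0$, so $\rho_i^+\ne0$. Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$. For $Y\ge1$ put
\[
 w^Y(x)=r_i\,\partial_x\bigl[Y^{-1}\chi(x/Y)\bigr].
\]
This function has zero mass, and $\|w^Y\|_{X_1}\le C$ uniformly in $Y$. For $w(0)=w^Y$, the only nonzero component of \eqref{eq:g0} is
\[
 g_i^0(\tau)=\Phi(\tau-2\log Y),\qquad \Phi(\tau)=\varphi_i^+\int_\R k_i(ye^{-\tau/2})\chi(y)\,dy .
\]
By Lemma~\ref{lem:k}, $|\Phi(\tau)|\le Ce^{-|\tau|/2}$ and $\int\Phi=\rho_i^+$.

The numbers $\operatorname{Im}\zeta_k$, $k\ge1$, are positive and distinct. So the real and imaginary parts of $x^{\zeta_1},\dots,x^{\zeta_q}$ are linearly independent on $[1,2]$. We can thus choose $x_1,\dots,x_{2q}\in[1,2]$ such that
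\[
 \mathcal M:\R^{2q}\to\mathbb C^q,\qquad (\mathcal M\varsigma)_k=\sum_l\varsigma_lx_l^{\zeta_k},
\]
is a real-linear isomorphism. For large $R$ let $Y_l=e^{Rx_l/2}$, and let $\mathcal V_q$ be the span of the functions $w^{Y_l}$.

Take any two data in $\mathcal B_M$ whose difference is $\sum_l\varsigma_lw^{Y_l}$. Then $\eta\le C|\varsigma|$ uniformly in $R$, and $g^0$ is linear in the difference of the data. By \eqref{eq:echo},
\[
 \int_1^\infty\tau^{\zeta_k}\omega g\,d\tau=\omega_i\rho_i^+R^{\zeta_k}(\mathcal M\varsigma)_k+O(|\varsigma|R^{\beta-1}),\qquad
 \int_\R\langle\tau\rangle^{\beta-1}|g|\,d\tau\le C|\varsigma|R^{\beta-1}.
\]
Here we used $\beta\ge1$ to absorb the error $O(\eta)$. Now \eqref{eq:Iform} gives
\begin{equation}\label{eq:key}
 I_k=\omega_i\rho_i^+R^{\zeta_k}\bigl[(\mathcal M\varsigma)_k+O(|\varsigma|/R)\bigr],\qquad 1\le k\le q,
\end{equation}
with constants independent of $R$ and of the two data. Fix $R$ so large that the error is less than $\frac12|\mathcal M\varsigma|$. By \eqref{eq:add} and \eqref{eq:key}, the map in the theorem is bi-Lipschitz. Its domain is open in $\mathcal V_q\cong\R^{2q}$, so its range is open by invariance of domain.
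\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
(i) A small sphere about $0$ in $\mathcal V_q$ has dimension $2q-1\ge q$. By the Borsuk--Ulam theorem it contains a point $w_0$ with $\Lambda(U_*+w_0)=\Lambda(U_*-w_0)$. By Theorem~\ref{thm:inv} and \eqref{eq:add}, some $I_k$ is nonzero for this pair of data. If \eqref{eq:lower} failed, then \eqref{eq:b} would give $b=o(\tau^{-\beta-1})$, and every limit \eqref{eq:I} would vanish.

(ii) Subtract the expansions \eqref{eq:powerlog} of two expandable data, so that $V_i$ cancels, and integrate against $\theta_i$. The region $|z_i|>\tau$ contributes less than any power of $T$. Hence $\omega b(\tau)$ is a finite combination of functions $e^{\mu\tau}\tau^{\mu'}$ with real exponents, up to $o(\tau^{-\beta-1})$. Since $b$ is bounded, either $\omega b=o(\tau^{-\beta-1})$, or
\[
 \omega b(\tau)=(C_*+o(1))\tau^{\mu'}\qquad\text{with }C_*\ne0,\quad \mu'\ge-\beta-1 .
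\]
In the first case $I_k=0$. In the second case
\[
 \int_R^{2R}\tau^{\zeta_k}\omega b\,d\tau=C_*R^{\zeta_k+\mu'+1}\Bigl(\frac{2^{\zeta_k+\mu'+1}-1}{\zeta_k+\mu'+1}+o(1)\Bigr).
\]
If $\mu'>-\beta-1$, the fraction is nonzero and the expression diverges, which is impossible. If $\mu'=-\beta-1$, the expression is a constant times $R^{\ii\operatorname{Im}\zeta_k}$, up to $o(1)$. Since $\operatorname{Im}\zeta_k>0$, its limit can only be $0$.

Thus the expandable data lie in one level set of $I_1(\cdot,U_0)$. This set is closed, and it has empty interior by Theorem~\ref{thm:inv} and \eqref{eq:add}.
\end{proof}

\subsection{The gas equations}

\begin{proof}[Proof of Corollary~\ref{cor:gas}]
(i) Take $U=(v-1,u)$, $\Pi=\operatorname{diag}(0,1)$ and $A^0=\operatorname{diag}(c^2,1)$. Then (H1)--(H3) hold. The right eigenvectors dual to $u_1,u_2$ are
\[
 r_1=\frac{2c}{p''(1)}(-1,c),\qquad r_2=\frac{2c}{p''(1)}(1,c).
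\]
They give $d_i=\nu/2$ and $c_{ij}=1$ for all $i,j$. Hence $\sE_{12}=\varphi_1^--1$, $\sE_{21}=\varphi_2^+-1$ and $\sE^2=\rho I$ with $\rho\ne0$. The eigenvalues $\pm\sqrt\rho$ are nonresonant.

By \eqref{eq:P}, $P(4\tau)=\rho P(\tau)$, so $P^{(k)}=O(\tau^{-\beta-k})$. Also $\partial_x\theta_i=M_iT^{-1}\vartheta_i'(z_i)$. Formula \eqref{eq:exp} with $K\ge\beta+1$ is therefore \eqref{eq:gas}, with
\[
 s_i=a_i/M_i,\qquad \Omega_i(\log\tau)=\tau^\beta(\sC P(\tau))_i/M_i .
\]

Suppose that one $\Omega_i$ is constant. Then one component of $P$ is a multiple of $\tau^{-\beta}$, and by \eqref{eq:P} so is the other. The right side of \eqref{eq:IP} is then a multiple of $R^{\ii\operatorname{Im}\zeta_k}$. It is independent of $R$, so it vanishes. Hence both $\Omega_i$ are nonconstant whenever $I_1(\tilde U_0,U_0)\ne0$. By Theorem~\ref{thm:inv}, this condition defines an open dense set.

(ii) Take $U=(v-1,u,E-e_*)$ and $\Pi=\operatorname{diag}(0,1,1)$. Put $p_*=(\gamma-1)e_*$ and $c^2=\gamma p_*$. Then (H1)--(H3) hold, with $A^0=\operatorname{diag}(p_*,1,1/e_*)$. The eigenvalues of $A$ are $0$ and $\pm c$, with
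\[
 r_0=(1,0,e_*),\qquad r_\pm=(-1,\pm c,p_*),\qquad l_\pm=\frac1{2c^2}(-p_*,\pm c,\gamma-1).
\]
The flux is constant on the line spanned by $r_0$, so $c_{i0}=0$ for all $i$. Along $r_\pm$ we compute $f''(0)(r_\pm,r_\pm)=(0,(3-\gamma)c^2,\pm2c^3)$. Therefore
\[
 c_{\pm\pm}=\pm\frac{(\gamma+1)c}2,\qquad c_{\mp\pm}=\pm\frac{(3\gamma-5)c}2 .
\]
The only possible cycle is the one between the two acoustic families, and it is present exactly when $\gamma\ne5/3$. The eigenvalues of $\sE$ are $0$ and $\pm\sqrt{\sE_{+-}\sE_{-+}}$. Thus $\sE$ is nonresonant, and it is not nilpotent when $\gamma\ne5/3$ and $M_+M_-\neq0$.
\end{proof}

\appendix
\section{The convolution estimates}\label{app}

We prove Lemma~\ref{lem:conv}. Throughout, $l\in\{0,1\}$ and $t\ge t_0$, with $t_0$ large.

\subsection{Sources in divergence form}
For $s\le t/2$ use $\|\partial_x^{l+1}\Gamma_i(\cdot,t-s)\|_2\le CT^{-3/4-l/2}$ and the integrability in time of $\|Q(s)\|_2$. For $s\ge t/2$ use $\|\partial_x^l\Gamma_i(\cdot,t-s)\|_1\le C(t-s)^{-l/2}$ and the bound for $Q_x$. This gives
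\[
 \|\partial_x^lJ_i\partial_xQ\|_\infty\le C\eta\bigl(T^{-3/4-l/2}+T^{-7/8-l/2}\bigr),
\]
which proves (i).

\subsection{Integrable sources}
Let $D=\{(y,s):S\le T^{1/24},\ |y|\le T^{1/4}\}$. On $D$ the mean value theorem gives
\[
 \bigl|\partial_x^l[\Gamma_i(x-y,t-s)-\Gamma_i(x,T)]\bigr|\le CT^{-3/4-l/2}.
\]
By \eqref{eq:tame}, the integral of $|h|$ over the complement of $D$ in $\R\times[0,\infty)$ is at most $C\eta(T^{-\delta/24}+T^{-1/16})$. For $s\le t/2$ both kernels, differentiated $l$ times, are $O(T^{-(1+l)/2})$. The part of $\partial_x^lJ_ih$ with $s\ge t/2$ is at most
\[
 C\eta T^{-3/2-\delta}\int_{t/2}^t(t-s)^{-l/2}ds\le C\eta T^{-\frac{1+l}2-\delta}.
\]
This proves (ii).

\subsection{Sources carried by one wave}
Convolving the two Gaussians gives
\begin{equation}\label{eq:A1}
 |\partial_x^l\Gamma_i(\cdot,t-s)*h(s)|(x)\le C\eta(t-s)^{-l/2}S^{-7/8}T^{-1/2}\,\mathcal E(S),
\end{equation}
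where
\[
 \mathcal E(S)=\exp\Bigl[-\frac{(x-\lambda_iT-(\lambda_k-\lambda_i)S)^2}{CT}\Bigr].
\]
If $k=i$ and $|x-\lambda_iT|\ge\kappa_0T$, then $\mathcal E$ is exponentially small, and there is nothing more to prove.

Let $k\ne i$. Then $\int_\R\mathcal E\,dS\le C\sqrt T$. Splitting at $t-s=\sqrt T$ also gives $\int_0^t(t-s)^{-1/2}\mathcal E\,ds\le CT^{1/4}$. By \eqref{eq:A1}, the range $T^{3/5}\le S\le T/2$ contributes at most $C\eta T^{-l/2-21/40}$ to $\partial_x^lJ_ih$. The range $S\ge T/2$ contributes at most $C\eta T^{-7/8-l/4}$. Hence the part $S\ge T^{3/5}$ of $J_ih$ is $\simeq0$. The same holds for the part $S\ge T^{3/5}$ of the comparison integral in (iii), whose integrand obeys \eqref{eq:A1} with $T$ in place of $t-s$.

For $S\le T^{3/5}$ and $|x-\lambda_iT|\ge\kappa_0T$, the factor $\mathcal E$ is exponentially small. This proves the first assertion of (iii). For $S\le T^{3/5}$ and any $x$, the mean value theorem gives
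\[
 \bigl|\partial_x^l[\Gamma_i(x-y,t-s)-\Gamma_i(x-(\lambda_k-\lambda_i)S,T)]\bigr|
 \le CT^{-\frac{1+l}2}\Bigl(\frac{|y-\lambda_kS|}{\sqrt T}+\frac ST\Bigr).
\]
The integral of this bound against $|h|$ is at most
\[
 C\eta T^{-\frac{1+l}2}\,T^{-1/2}\int_1^{T^{3/5}}S^{-3/8}\,dS\le C\eta T^{-\frac{1+l}2-\frac18}.
\]
This proves the second assertion of (iii) and completes the proof of Lemma~\ref{lem:conv}.

\end{document}
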